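# At most 1.8ⁿ minimal Roman dominating functions, listed with linear delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu-Khzam, Fernau and Mann showed that the minimal Roman dominating functions of an $n$-vertex graph can be listed with polynomial delay in time $O^*(1.9332^n)$. We prove that every $n$-vertex graph has at most $(9/5)^n$ such functions, and we list them with linear delay in linear space. The best known lower bound is $16^{n/5}\approx1.7411^n$. The proof combines a weighted induction with the Harris–Kleitman inequality and needs no computer search.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. A function $f:V\to\{0,1,2\}$ is a *Roman dominating function* (rdf) if every vertex of value 0 has a neighbor of value 2. It is *minimal* if no other rdf is pointwise at most $f$.

**Previous results.** Abu-Khzam, Fernau and Mann [1] list all minimal rdfs with polynomial delay, in polynomial space and in time $O^*(1.9332^n)$. To our knowledge, this is still the best bound for general graphs, both on the running time and on the number of minimal rdfs. It is the bound used in [3] and [4].

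Disjoint 5-cycles have $16^{n/5}$ minimal rdfs [1]. Here $16^{1/5}=1.7411\ldots$; the arXiv version of [1] misprints this as 1.7441. Better upper bounds are known for special classes [2], including $O(1.8940^n)$ for chordal graphs and the tight base $\sqrt3$ for forests and interval graphs.

**New results.**

**Theorem 1.** *Every graph on $n$ vertices has at most $(9/5)^n$ minimal Roman dominating functions.*

**Theorem 2.** *The minimal Roman dominating functions of a graph can be listed without repetition with delay $O(n+m)$, in space $O(n+m)$, and in total time $O((n+m)\,1.8^n)$.*

The interval containing the optimal base thus shrinks from $[1.7411,1.9332]$ to $[1.7411,1.8]$. We do not determine its exact value. Theorem 1 also improves the bound of [2] for chordal graphs. It holds for minimal perfect Roman dominating functions as well, since these are in bijection with minimal rdfs [3].

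**Method.** We use measure and conquer [5], with three vertex classes corresponding to the classes $A,\overline{V_1},\overline{V_2}$ of [1]. A vertex of value 2 must keep a private neighbor. The analysis in [1] exploits this only when a single possible private neighbor remains. Our main tool, Lemma 5, exploits it for any number of possible private neighbors, and uses a correlation inequality to limit the overcounting.

## 2. Open irredundant sets and the algorithm

For $v\in S\subseteq V$, a *private neighbor* of $v$ is a vertex $u\in N(v)$ with $N[u]\cap S=\{v\}$. In particular, $u\notin S$. The set $S$ is *open irredundant* if each of its vertices has a private neighbor. Subsets of open irredundant sets are open irredundant.

Let $f_S$ equal 2 on $S$, 0 on $N[S]\setminus S$, and 1 elsewhere.

**Lemma 3** ([1]). *The map $S\mapsto f_S$ is a bijection from the open irredundant sets to the minimal rdfs.*

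*Proof.* The function $f_S$ is the least rdf whose set of 2-vertices is $S$. So every minimal rdf has this form. If some $v\in S$ has no private neighbor, its value can be lowered to 1, and $f_S$ is not minimal.

Conversely, let $S$ be open irredundant and let $f'\le f_S$ be an rdf. A private neighbor of $v\in S$ has value 0 under $f'$, which forces $f'(v)=2$. Hence $f'=f_S$. ∎

*Proof of Theorem 2, assuming Theorem 1.* Order $V$. The open irredundant sets form a tree rooted at $\emptyset$, in which the parent of a set is obtained by deleting its largest element. (Similar backtracking is used in [4].)

For an open irredundant set $S$ and $x\notin S$, the set $S\cup\{x\}$ is open irredundant if and only if

1. $x$ has a neighbor outside $N[S]$, and
2. no $v\in S$ has all its private neighbors in $N[x]$.

In time $O(n+m)$, compute $N[S]$, the owner of each private neighbor, and the number of private neighbors of each $v\in S$. Both conditions can then be tested for $x$ by scanning $N[x]$ with one counter per owner. A second scan resets the counters. So all children of $S$ are found in time $O(n+m)$.

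Traverse the tree depth first, recomputing this information after each move. Only the current set and the last deleted vertex need to be remembered. Following the alternating output technique [8], output $f_S$ on entering $S$ if $|S|$ is even, and on finally leaving $S$ if $|S|$ is odd. Any three consecutive moves produce an output. This gives the delay and space bounds, and Theorem 1 gives the total time. ∎

## 3. A weighted statement

Fix $G$. An *instance* is a pair $J=(X,Y)$ of subsets of $V$. Let $\mathcal F(J)$ be the family of sets $S\subseteq X$ in which every vertex has a private neighbor in $Y$. This family is closed under taking subsets. Put
$$A=X\cap Y,\qquad C=X\setminus Y,\qquad W=Y\setminus X,$$
$$\mu(J)=(9/5)^{|A|}(8/5)^{|C|}(5/4)^{|W|},\qquad r(J)=|\mathcal F(J)|/\mu(J).$$

**Theorem 4.** *Every instance $J$ satisfies $r(J)\le1$.*

By Lemma 3, Theorem 1 is the case $X=Y=V$.

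For the rest of the paper, suppose that $I$ is a counterexample with $|X|+|Y|$ minimum. A *subinstance* is obtained from $I$ by removing zero or more vertices from $X$ and from $Y$. Every subinstance other than $I$ has $r\le1$.

Removing a vertex multiplies $\mu$ by one of the following factors.

| Operation | Factor |
|---|---|
| remove an $A$-vertex from $X$ | $a=25/36$ |
| remove a $C$-vertex from $X$ | $c=5/8$ |
| remove an $A$-vertex from $Y$ | $b=8/9$ |
| remove a $W$-vertex from $Y$ | $w=4/5$ |
| remove an $A$-vertex from both | $g=aw=bc=5/9$ |

The vertices of $X$ are *candidates*. The *witnesses* of a candidate are its neighbors in $Y$. The *degree* of a vertex of $Y$ always means its number of candidate neighbors. Removing a vertex of degree 0 from $Y$ does not change $\mathcal F$. So $r$ before this removal is $b$ or $w$ times $r$ after it, according as the vertex was in $A$ or in $W$.

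A candidate $v$ has *type* $(i,j)$ if it has $i$ neighbors in $A$ and $j$ neighbors in $W$. We then put $B_J(v)=b^iw^j$. For $i+j\ge2$, the values are as follows, rounded up.

**Table 1.**

| Type | (2,0) | (1,1) | (3,0) | (0,2) | (2,1) | (4,0) | (1,2) | (3,1) | (5,0) | all others |
|---|---|---|---|---|---|---|---|---|---|---|
| $B\le$ | .7902 | .7112 | .7024 | .64 | .6321 | .6243 | .5689 | .5619 | .5550 | .512 |

Write $J-v=(X\setminus\{v\},Y)$. Passing from $J$ to $J-v$ multiplies $B(x)$ by $w/b=9/10$ if $v\in A$ is adjacent to $x$. Otherwise it leaves $B(x)$ unchanged.

Define the *load* of a candidate $v$ by
$$\ell_J(v)=\frac{|\{S\in\mathcal F(J):v\in S\}|}{\kappa\,\mu(J)},$$
where $\kappa=g$ if $v\in A$ and $\kappa=c$ if $v\in C$. Put
$$P(\ell,\sigma)=g\ell+a\sigma,\qquad Q(\ell,\sigma)=c(\ell+\sigma).$$
Splitting $\mathcal F(J)$ according to whether $v\in S$, which we call *branching on $v$*, gives
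$$r(J)=\begin{cases}P(\ell_J(v),\,r(J-v))&\text{if }v\in A,\\ Q(\ell_J(v),\,r(J-v))&\text{if }v\in C.\end{cases}\tag{1}$$

We have $P-Q=\frac5{72}(\sigma-\ell)$. Hence, if $\ell_J(v)\le\ell$, $r(J-v)\le\sigma$ and $\ell\le\sigma$, then $r(J)\le P(\ell,\sigma)$ for either class of $v$. We use this without further comment.

Since $r(I)>1$, equation (1) gives
$$\begin{aligned}\ell_I(v)&>1.8-1.25\,r(I-v)\ge .55&&\text{for }v\in A,\\ \ell_I(v)&>1.6-r(I-v)\ge .6&&\text{for }v\in C.\end{aligned}\tag{2}$$

## 4. Bounding the load

We use the Harris–Kleitman inequality [6, 7]: if $\mathcal D,\mathcal U\subseteq2^Z$ for a finite set $Z$, with $\mathcal D$ closed under subsets and $\mathcal U$ closed under supersets, then $|\mathcal D\cap\mathcal U|\le|\mathcal D|\,|\mathcal U|/2^{|Z|}$.

**Lemma 5.** *Let $J=(X,Y)$ be a subinstance, and let $v$ be a candidate with witnesses $u_1,\dots,u_h$, in any order. For $x\in X\setminus\{v\}$, put $q(x)=a$ if $x\in A\setminus N(v)$, and $q(x)=c$ otherwise. For each $t$, choose a set $K_t\subseteq(N[u_t]\cap X)\setminus\{v\}$, let $k_t=|K_t|$, and let $q_t\ge\prod_{x\in K_t}q(x)$. Then*
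$$\ell_J(v)\le B_J(v)\cdot\min\Big\{1,\ \sum_{t=1}^h q_t\prod_{s<t}(1-2^{-k_s})\Big\}.$$

The sets $K_t$ are allowed to overlap.

*Proof.* Let $J'=(X\setminus\{v\},\,Y\setminus N[v])$, $\mathcal D=\mathcal F(J')$ and $M=\mu(J')=\kappa B_J(v)\mu(J)$. If $v\in S\in\mathcal F(J)$, then $S\setminus\{v\}\in\mathcal D$. By minimality $|\mathcal D|\le M$, so $\ell_J(v)\le B_J(v)$.

Moreover, $S\setminus\{v\}$ misses some $K_t$, because some $u_t$ is a private neighbor of $v$. Applying minimality to $J'$ with $K_t$ removed from the candidates, at most $q_tM$ members of $\mathcal D$ miss $K_t$.

Let $R$ be a uniformly random subset of $X\setminus\{v\}$, and put
$$\varepsilon_t=\Pr[R\text{ meets each of }K_1,\dots,K_{t-1}\mid R\cap K_t=\emptyset].$$
Apply the Harris–Kleitman inequality on $X\setminus(K_t\cup\{v\})$. It shows that at most $\varepsilon_tq_tM$ members of $\mathcal D$ miss $K_t$ and meet all earlier sets. Hence
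$$\ell_J(v)\le B_J(v)\sum_tq_t\varepsilon_t.\tag{3}$$

Put $\pi_t=2^{-k_t}$. Then $\pi_t\le q_t$, because $a,c>1/2$. Let $H_t$ be the probability that $R$ meets each of $K_1,\dots,K_t$. Then
$$H_0=1,\qquad H_t=H_{t-1}-\pi_t\varepsilon_t,\qquad \varepsilon_t\le H_{t-1}.$$

Define $\rho_h=0$ and $\rho_{t-1}=q_t+(1-\pi_t)\rho_t$, so that $\rho_0$ is the sum in the statement. We may assume $\rho_0<1$. Then every $\rho_t<1$, since $\rho_t\ge1$ implies $\rho_{t-1}\ge1$. Thus $q_t-\pi_t\rho_t\ge0$, and
$$q_t\varepsilon_t+\rho_tH_t=\rho_tH_{t-1}+(q_t-\pi_t\rho_t)\varepsilon_t\le\rho_{t-1}H_{t-1}.$$
Summing over $t$ gives $\sum_tq_t\varepsilon_t\le\rho_0$. ∎

We apply the lemma to the following kinds of witnesses $u$ of $v$. If $u\in A$, we always include $u$ itself in the chosen set, where it contributes the factor $c$.

| Kind | Condition on $u$ | $k$ | $q$ |
|---|---|---|---|
| $A_d$ | in $A$, degree at least $d$ | $d$ | $ca^{d-1}$ |
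| $W_d$ | in $W$, degree at least $d$ | $d-1$ | $a^{d-1}$ |
| $A_3'$ | kind $A_3$, with a candidate neighbor other than $v$ in $C\cup N(v)$ | 3 | $c^2a$ |
| $A_3''$ | kind $A_3$, with all candidate neighbors in $C$ | 3 | $c^3$ |

Each entry of Table 2 lists the kinds of all witnesses of $v$, in the order used in Lemma 5, followed by the resulting bound. Decimals are rounded up. For example, the entry $W_3A_3A_3$ is
$$b^2w\left(a^2+\tfrac34ca^2+\tfrac34\cdot\tfrac78ca^2\right)\le.5728.$$

**Table 2.**

| Witnesses | Load $\le$ | Witnesses | Load $\le$ | Witnesses | Load $\le$ |
|---|---|---|---|---|---|
| $A_1$ or $W_2$ | $g$ | $W_3A_3$ | .5037 | $W_4W_4A_3$ | .4886 |
| $A_2$ or $W_3$ | .3859 | $W_3W_3$ | .5402 | $A_3A_3A_3$ | .5590 |
| $A_1A_2$ | .6653 | $A_2W_3A_3$ | .6102 | $A_3'A_3A_3$ | .5379 |
| $W_2A_2$ | $35/54<.6482$ | $W_3A_3A_3$ | .5728 | $A_3A_3A_4$ | .5095 |
| $A_2A_2$ | .6002 | $W_3A_3'A_3$ | .5585 | $A_3A_3A_3W_5$ | .5348 |
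| $A_2A_3$ | .5216 | $W_3A_3'A_3'$ | .5460 | $A_3A_3A_3A_4$ | .5845 |
| $A_2W_3$ | .5659 | $W_4A_3A_3$ | .5243 | $A_3''A_3A_3A_3$ | .5872 |

We also need bounds for three small configurations.

**Lemma 6.** *Let $J$ be a subinstance.*

*(a) If a candidate $v$ has a $W$-witness of degree 1, then $r(J)\le P(B_J(v),w)\le1$. If also $v\in C$, then $r(J)\le Q(B_J(v),w)$.*

*(b) If a candidate $x$ of type $(2,0)$ has a witness of degree 1, then $r(J)\le.9877$.*

*(c) If two adjacent $A$-vertices $v,x$ both have degree 1 and both have a neighbor in $W$, then $r(J)\le P(bw,w)$.*

*Proof.* (a) The witness has degree 0 in $J-v$, so $r(J-v)\le w$. Also $\ell_J(v)\le B_J(v)\le w$ and $P(w,w)=1$.

(b) Branch on $x$. If both witnesses have degree 1, then $r(J)\le P(b^2,b^2)=80/81<.9877$. Otherwise, entry $A_1A_2$ gives $r(J)\le P(.6653,b)<.987$.

(c) In $J-v$ the vertex $x$ has degree 0, so remove it from $Y$. It becomes a $C$-vertex with at least two $W$-witnesses, one of which is $v$, of degree 1. By (a), $r(J-v)\le b\,Q(w^2,w)=w$. Finally, $\ell_J(v)\le bw$. ∎

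The values needed below are
$$P(bw,w)\le.9507,\quad P(w^2,w)\le.9112,\quad P(b^2w,w)\le.9068,\quad Q(b^2w,w)\le.8951.$$

## 5. Proof of Theorem 4

Classes, types, degrees, $B$ and $\ell$ refer to $I$ unless another instance is named.

By (2), every candidate has a witness. By minimality, every vertex of $Y$ has positive degree. By Lemma 6(a), every $W$-vertex has degree at least 2.

Call a candidate *special* if it has exactly one witness in $I$, and *ordinary* otherwise.

### Step 1. Special vertices

*A special vertex $v$ lies in $A$. Its witness $u$ lies in $W$ and has degree 2, and the other candidate neighbor of $u$ is special.*

By (2) and the first two entries of Table 2, we have $v\in A$, and $u$ is either an $A$-vertex of degree 1 or a $W$-vertex of degree 2. In the first case, $r(I)\le P(g,b)<1$.

In the second case, suppose that the other candidate neighbor $x$ of $u$ is ordinary. Then $B(x)\le bw$, so Lemma 6(a) gives $r(I-v)\le.9507$. Hence $r(I)\le P(g,.9507)<.97$, a contradiction. This proves the claim.

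It has three consequences.

- Every candidate adjacent to an $A$-vertex is ordinary.
- All candidate neighbors of a special vertex lie in $C$.
- If a $W$-vertex has an ordinary candidate neighbor, then all its candidate neighbors are ordinary. We call such a $W$-vertex *ordinary*.

If a candidate $x$ is adjacent to $v\in A$, then $B_{I-v}(x)=\frac9{10}B(x)$. Comparing types in Table 1 gives
$$B_{I-v}(x)\le\begin{cases}bw&\text{always},\\ w^2&\text{if $x$ is not of type }(2,0),\\ b^2w&\text{if $x$ has at least three witnesses.}\end{cases}\tag{4}$$

### Step 2. Every $A$-vertex has degree at least 2

Suppose $x$ is the only candidate neighbor of $v\in A$. By Lemma 6(b), $x$ is not of type $(2,0)$, so $B(x)\le bw$. If $x\in C$, branching on $x$ gives $r(I)\le Q(bw,b)=1$. Hence $x\in A$.

Now both $v$ and $x$ are ordinary, so $v$ has a neighbor in $W$. If $x$ had degree 1, it would also have a neighbor in $W$, contradicting Lemma 6(c). So $x$ has degree at least 2. Thus $\ell(v)\le.6482$, by entry $W_2A_2$ or by $B(v)\le bw^2$.

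In $I-v$, the vertex $v$ is a $W$-witness of $x$ of degree 1. By (4) and Lemma 6(a),
$$r(I)\le P(.6482,.9112)<.993,\tag{5}$$
a contradiction.

### Step 3. Every ordinary $W$-vertex has degree at least 3

Suppose that an ordinary $u\in W$ has exactly two candidate neighbors $v,x$. Each of them has type $(1,1)$ or has $B\le w^2$. By entry $W_2A_2$, each has load at most $.6482$.

If $x$ is not of type $(1,1)$, then branching on $v$ and applying Lemma 6(a) to $x$ gives (5). By symmetry, both have type $(1,1)$. If $v\in C$, the same branching gives $r(I)\le Q(.6482,.9507)<.9994$. By symmetry, both lie in $A$.

Let $v'$ and $x'$ be their respective $A$-witnesses. Split $\mathcal F(I)$ according to $S\cap\{v,x\}$.

- The sets containing neither vertex form $\mathcal F(J_0)$, where $J_0=(X\setminus\{v,x\},\,Y\setminus\{u\})$. They contribute $a^2w\,r(J_0)$ to $r(I)$.
- The sets containing exactly one of them contribute at most $2ag\cdot bw$.
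- If $S$ contains both, then $v'$ and $x'$ are private neighbors of $v$ and $x$, respectively. So $v,x,v',x'$ are distinct, and $v'x,\,vx'\notin E$. Moreover,
$$S\setminus\{v,x\}\in\mathcal F\big(X\setminus(N[v']\cup N[x']),\ Y\setminus(N[v]\cup N[x])\big).$$
These sets therefore contribute at most $g^4w$. They contribute at most $g^4wa$ if $v'$ or $x'$ has a candidate neighbor outside $\{v,x,v',x'\}$.

If the last contribution is at most $g^4wa$, then
$$r(I)\le a^2w+2agbw+g^4wa<.988.$$
Otherwise, some set contains both vertices, and $v',x'$ have no outside candidate neighbor. By Step 2, $v'$ and $x'$ are then adjacent. Lemma 6(c) applies to them in $J_0$, so
$$r(I)\le.9507\,a^2w+2agbw+g^4w<.992.$$
Both cases are contradictions.

### Step 4. Every $A$-vertex has degree at least 3

Call an $A$-vertex *thin* if it has degree 2. Let $v$ be any thin vertex, let $x,y$ be its candidate neighbors, and put $J=I-v$. We first show that
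$$\ell_J(x),\ \ell_J(y)\le35/54.\tag{6}$$
If $x$ is not of type $(2,0)$, this follows from (4). Otherwise, let $x'$ be its witness other than $v$. If $x'\ne y$, then $x'$ still has degree at least 2 in $J$, and entry $W_2A_2$ applies. If $x'=y$, use (3) with $K_1=K_2=\{y\}$. Then $\varepsilon_2=0$, so $\ell_J(x)\le bwc<35/54$. The argument for $y$ is symmetric.

In $J-x$, the $W$-vertex $v$ has degree 1, so Lemma 6(a) applies to $y$. We refer to the resulting bound on $r(J)$ as *branching on $x$, then $y$*.

**(4a) A thin vertex has no neighbor in $C$.**

Suppose $y\in C$. If also $x\in C$, then $v$ has type $(0,j)$. In this case $\ell(v)\le g$, by entry $W_2$, entry $W_3W_3$ or $B(v)\le w^3$. Branching on $x$, then $y$, gives
$$r(I)\le P\big(g,\ Q(35/54,\ Q(bw,w))\big)=7775/7776<1.$$

So $x\in A$, and $v$ has type $(1,j)$ with $j\ge1$. Thus $\ell(v)\le.5689$, by entry $A_2W_3$ or Table 1. Since $P(.5689,.984)<1$, it suffices to show $r(J)\le.984$.

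If $x$ is not of type $(2,0)$, branching on $y$, then $x$, gives $r(J)\le Q(.6482,.9112)<.975$.

If $x$ has type $(2,0)$, then Lemma 6(b) gives $r(I-y)\le.9877$. By (2), $\ell(y)>.61$. Entries $A_2A_2$ and $A_2W_3$ now show that $y$ has at least three witnesses. Branching on $x$, then $y$, gives $r(J)\le P(.6482,.8951)<.982$. This proves (4a).

By (2) and Table 1, every thin vertex therefore has type $(2,0)$ or $(2,1)$.

**(4b) A thin vertex has no thin neighbor of type $(2,1)$.**

Suppose $y$ is thin of type $(2,1)$, so that $B_J(y)=bw^2$. In $J-x-y$, remove the degree-0 vertex $v$ from $Y$. The $W$-vertex $y$ now either has degree 0 or has a single candidate neighbor, which has $B\le bw$. In both cases $r(J-x-y)\le.9507\,w$. Hence
$$r(J-x)\le P(bw^2,\,.9507w)\le.8443,\qquad r(J)\le P(.6482,.8443)\le.9465.$$
By (2), $\ell(v)>.616$. Entry $A_2A_2$ shows that $v$ has type $(2,1)$. Entry $A_2W_3A_3$ then shows that $x$ is thin.

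So $x$ is itself a thin vertex with a thin neighbor of type $(2,1)$, namely $v$. The same argument shows that $x$ has type $(2,1)$. Thus $\ell_J(x)\le bw^2$, and
$$r(I)\le P\big(.6321,\ P(.5689,.8443)\big)<.978,$$
a contradiction.

**(4c) No thin vertex has type $(2,0)$.**

Suppose $v$ has type $(2,0)$. By (2) and entry $A_2A_3$, both $x$ and $y$ are thin. By (4b), both have type $(2,0)$. Repeating this argument, the component of $v$ in $G[X\cup Y]$ is a cycle of $A$-vertices, of some length $s$. The quantity $r$ is multiplicative over components. So it suffices to show that the $s$-cycle has at most $1.8^s$ open irredundant sets.

For $s=3$ and $s=4$, the numbers are 4 and 9. For $s\ge5$, the cyclic indicator word of an open irredundant set contains neither 111 nor 1101. It can therefore be cut into blocks 0, 10 and 1100.

Let $p_t$ count the sequences of these blocks of total length $t$. Then $p_1,\dots,p_4=1,2,3,6$, and $p_t=p_{t-1}+p_{t-2}+p_{t-4}$ for $t\ge5$. Since $g+g^2+g^4<1$, induction gives $p_t\le.62\cdot1.8^t$ for all $t\ge1$. By considering the block that covers a fixed vertex, the number of cyclic words is at most
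$$p_{s-1}+2p_{s-2}+4p_{s-4}\le.62\,(g+2g^2+4g^4)\,1.8^s<1.8^s.$$

**(4d) No thin vertex has type $(2,1)$.**

Suppose $v$ has type $(2,1)$. By (4b), $x$ and $y$ have degree at least 3. If $x$ has a neighbor in $C$, it is a witness of kind $A_3'$. Otherwise $x$ has at least three witnesses, and $B_J(x)\le b^2w$. The same holds for $y$.

If both have a neighbor in $C$, then $\ell(v)\le.5460$, contradicting (2). If exactly one does, say $x$, then branching on $x$, then $y$, gives
$$r(I)\le P\big(.5585,\ P(.6482,.9068)\big)<.998.$$
If neither does, the same branching gives
$$r(I)\le P\big(.5728,\ P(.6321,.9068)\big)<.9995.\tag{7}$$
This completes Step 4.

### Step 5. There is no ordinary $W$-vertex

Let $u$ be an ordinary $W$-vertex and let $x$ be any candidate neighbor of $u$. By (2), Table 1, and entries $W_3A_3$ and $W_3W_3$, the type of $x$ is $(2,1)$, $(1,2)$ or $(3,1)$. In each case $B(x)\le b^2w$ and $\ell(x)\le.5728$.

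If $u$ has degree 3, branching successively on its three candidate neighbors gives (7). Hence every ordinary $W$-vertex has degree at least 4.

Entries $W_4A_3A_3$ and $W_4W_4A_3$ now show that every candidate neighbor of $u$ has type $(3,1)$. Entry $A_3A_3A_3W_5$ shows that $u$ has degree exactly 4.

Branch successively on its four candidate neighbors. After all four have been removed from $X$, the vertex $u$ has degree 0. So $r(I)$ is at most the fourth iterate of $\sigma\mapsto P(.5619,\sigma)$, starting at $w$. The four iterates are at most $.8678$, $.9149$, $.9476$ and $.9703$. This is a contradiction.

### Step 6. The sets $C$ and $W$ are empty

By Step 5 and entry $A_2A_3$, every ordinary candidate has type $(i,0)$ with $i\ge3$.

Suppose $z\in C$. Then $z$ is ordinary and $\ell(z)>.6$. By Table 1 and entry $A_3A_3A_3$, it has type $(4,0)$. Let $u$ be one of its witnesses.

- If $u$ is ordinary, it is adjacent to $z$ and to at least three $A$-vertices. So it has kind $A_4$, and $\ell(z)\le.5845$.
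- If $u$ is special, it has kind $A_3''$, and $\ell(z)\le.5872$.

Both are impossible, so $C=\emptyset$.

A special vertex has positive degree and all its candidate neighbors lie in $C$. Hence there are no special vertices. Every $W$-vertex is therefore ordinary, and Step 5 gives $W=\emptyset$.

### Step 7. The remaining case

Now $X=Y=A$. This set is nonempty because $r(I)>1$. The graph $G[A]$ has minimum degree $\delta\ge3$. For a vertex $v$ of degree $\delta$, Lemma 5 gives
$$\ell(v)\le\delta\,b^\delta ca^{\delta-1}=\delta\,g\,(50/81)^{\delta-1}.$$
For $\delta\ge4$, this expression is decreasing and less than $.523$. So $\delta=3$ by (2).

By entry $A_3A_3A_4$, every neighbor of a vertex of degree 3 has degree 3. By entry $A_3'A_3A_3$, no vertex of degree 3 lies in a triangle. Thus the component of $v$ in $G[A]$ is cubic and triangle-free. Let $u_1,u_2,u_3$ be the neighbors of $v$ in it.

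Define
$$\varphi(\sigma)=P\big(b^2w,\ P(b^2w,\,w\sigma)\big)=(1+a)gb^2w+a^2w\sigma.$$
Consider a subinstance $J$ obtained from $I$ by removing vertices from $X$ and removing degree-0 vertices from $Y$. Let $u$ be a $W$-vertex of $J$ that lies in the component of $v$ and has degree at most 2 in $J$. Each of its candidate neighbors still has three witnesses, so it has $B_J\le b^2w$.

Obtain $J'$ by removing these neighbors from $X$ and then removing $u$ from $Y$. Branching on the neighbors gives
$$r(J)\le\varphi(r(J')).\tag{8}$$
This also holds when $u$ has fewer than two candidate neighbors, because $P(b^2w,\sigma)\ge\sigma$ for $\sigma\le1$.

Starting from $I-v-u_1$, apply (8) with $u=v$, then with $u=u_1$, and then with $u=u_2$. This gives
$$r(I-v-u_1)\le\varphi(\varphi(\varphi(1)))\le.9706.$$
Since the component is triangle-free, the witnesses of $u_1$ in $I-v$ have kinds $W_3A_3A_3$. The witnesses of $v$ in $I$ have kinds $A_3A_3A_3$. Therefore
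$$r(I)\le P\big(.5590,\ P(.5728,.9706)\big)<.9997.$$
This final contradiction proves Theorem 4, and with it Theorems 1 and 2. ∎
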